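\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\calV}{\mathcal V}
\newcommand{\calI}{\mathcal I}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\ff}{\mathfrak f}
\newcommand{\duav}[1]{\langle #1\rangle}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Lim}{Lim}
\allowdisplaybreaks

\title[Maximal regularity for doubly-nonlinear equations]{The sharp range of maximal regularity\\ for doubly-nonlinear evolution equations}
\author{Claude}
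\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $A(u_t)+B(u)\ni f$, where $A$ is a monotone superposition operator and $B$ is a completely accretive subdifferential, for instance the $m$-Laplacian, the $m(x)$-Laplacian or a fractional operator. The classical theory gives maximal regularity in the one space singled out by the energy identity. For $A(v)=|v|^{p-2}v$, we prove that maximal $L^q$-regularity holds for every $q$ above an explicit exponent $q_*(p)<p'$, with a constant depending only on $p$ and $q$. For the $m$-Laplacian and related operators we construct solutions for all $f\in L^q$ in this range, hence also below the energy class. The range is optimal: if $p\neq2$, then $q_*(p)>1$ and the estimate fails for $q\le q_*(p)$, for every $m$-Laplacian on every domain. When $A$ has Musielak-Orlicz growth and is only measurable in $x$, we obtain maximal regularity in a full scale of spaces above the energy class and identify the admissible initial data. We also show that the $\Delta_2$- and $\nabla_2$-conditions at infinity are necessary for any $L^q$-theory. The main tool is a one-sided chain rule for subdifferentials.
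\end{abstract}

\maketitle

\section{Introduction}

The study of evolution equations in which a monotone nonlinearity acts on the time derivative,
\begin{equation}\label{dne}
A(u_t)+B(u)\ni f,\qquad u(0)=u_0,
\end{equation}
goes back to Barbu~\cite{B75} and Arai~\cite{Arai}, who worked with forcing terms that are differentiable in time. The model case is the Dirichlet problem for
\begin{equation}\label{model}
|u_t|^{p-2}u_t-\Delta_m u=f\quad\text{in } Q:=\Omega\times(0,T),\qquad 1<p,m<\infty,
\end{equation}
where $\Delta_m u=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$. Colli and Visintin~\cite{CV} and Colli~\cite{Colli} removed the differentiability of $f$ when $B=\partial E$ is a subdifferential and $A$ has power growth. For \eqref{model}, their theory provides solutions such that both terms on the left-hand side lie in $L^{p'}(Q)$ whenever $f$ does. This property is called \emph{maximal regularity}. Akagi and Schimperna extended it to variable exponents in~\cite{AS14}. In~\cite{AS}, which is our starting point, they treated $A(v)=\partial_r\varphi(x,v)$ and $f\in L^{\varphi^*}(Q)$ for Musielak-Orlicz functions $\varphi$ such that $\varphi$ and $\varphi^*$ satisfy the $\Delta_2$-condition. Further existence results can be found in~\cite{MRS,Ruf,PRS}, and the case $p=m$, $f=0$ of \eqref{model} is studied in~\cite{HL}.

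The estimate behind these maximal regularity results comes from testing \eqref{dne} by $u_t$, and so it is tied to a single function space. For the heat equation, and for symmetric Markov semigroups in general~\cite{La}, the energy estimate is only the case $q=2$ of an estimate valid in $L^q$ for all $1<q<\infty$. It is then natural to ask for which $q$ the solutions of \eqref{model} with $u_0=0$ satisfy
\begin{equation}\label{MR}
\big\||u_t|^{p-1}\big\|_{L^q(Q)}+\|\Delta_m u\|_{L^q(Q)}\le C\|f\|_{L^q(Q)},
\end{equation}
and whether the problem can be solved when $f\notin L^{p'}(Q)$. The nonlinear Calder\'on-Zygmund theory covers uniformly parabolic equations~\cite{Wa} and, when $p=2$, gradient estimates for data in divergence form~\cite{AM} and second-order estimates in $L^2$~\cite{CM}. To our knowledge, if $p\ne2$ and $m\ne2$, then \eqref{MR} was not known for any $q\neq p'$.

We determine the exact range. For $p\neq2$, let $s_*=s_*(p)$ be the unique solution of
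\begin{equation}\label{crit}
\Big(\frac{p-s}{s}\Big)^p=\Big(\frac{s-p+1}{s-1}\Big)^{p-2},\qquad \max\{1,p-1\}<s<p.
\end{equation}
Put $s_*(2):=1$ and $q_*(p):=s_*(p)/(p-1)$. We shall prove that, for $1<q<\infty$,
\begin{center}
\emph{estimate \eqref{MR} holds if and only if $q>q_*(p)$,}
\end{center}
and that in this range \eqref{model} has a solution for every $f\in L^q(Q)$. For example, $q_*(3)\approx1.045$ and $q_*(3/2)\approx2.090$, whereas the energy exponents are $3/2$ and $3$. Neither the threshold nor the constant depends on $m$, on the dimension or on the domain. In fact, the estimate holds for every completely accretive subdifferential $B$ and for every strong solution. Uniqueness is neither used nor claimed.

For such $B$ and the operators $A$ of~\cite{AS}, we prove maximal regularity in a whole scale of Musielak-Orlicz spaces above the energy class, under a necessary and sufficient condition on $u_0$. No continuity in $x$ is required. We also address the question, raised in~\cite{AS}, of how far the growth conditions on $A$ can be relaxed. For odd nonlinearities independent of $x$, an $L^q$-estimate holds for some $q\in(1,\infty)$ exactly when the two doubling conditions of~\cite{AS} hold at infinity.

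Let us describe the method. For $\eta\in\partial E(u)$, the usual chain rule bounds $\iint u_t\eta$ from below by $-E(u_0)$. We show that the same bound holds for
\[
\iint_Q\big[(u_t+\lam)^+(\eta+\mu)^+-\lam\mu-\mu u_t-\lam\eta\big],\qquad \lam,\mu\ge0 .
\]
This is an evolutionary analogue of \v Sver\'ak's quasiconvexity inequality for the determinant restricted to positive matrices~\cite{Sv}. Faraco and Zhong~\cite{FZ} superposed \v Sver\'ak's functions to obtain sharp exponents for Hessian equations, and we borrow that idea. Integration over truncation levels below the natural exponent also appears in Lewis~\cite{Le}. In our problem, the superposition diverges for $q<p'$ unless $f$ has a sign. We overcome this by comparing a time-discrete solution with a supersolution above it whose forcing is bounded from below. The same comparison identifies weak limits in the existence proof, where the energy identity is not available.

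The negative results use Faraco's staircase laminates~\cite{Fa}. The staircase we need is the one found by Colombo and Tione~\cite{CT} in their construction of very weak $p$-harmonic functions of infinite energy (see also~\cite{KMSX}). We observe that it can be realized by the pair $(u_t,-\Delta_mu)$.

The plan is the following. Section~\ref{S:pre} fixes the function spaces, and Section~\ref{S:main} states the results. The one-sided chain rule is proved in Section~\ref{S:chain} and truncated in Section~\ref{S:trunc}. Sections~\ref{S:est} and~\ref{S:ex} contain the proofs of the estimates and of existence. Optimality is the subject of Section~\ref{S:opt}, and Section~\ref{S:appl} treats concrete equations.

\smallskip\noindent
{\bf Notation.} Throughout, $\Omega\subset\R^N$ is a bounded open set, $N\ge1$ and $0<T<\infty$. We write $r^\pm=\max\{\pm r,0\}$ and $T_k(r)=\max\{-k,\min\{r,k\}\}$. The variable $x$ is often omitted. The letters $c$ and $C$ denote positive constants whose values may change.

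\section{Preliminaries}\label{S:pre}

\subsection{Musielak-Orlicz spaces}\label{Ss:MO}

Let $\varphi:\Omega\times\R\to[0,\infty)$ be measurable in $x$, even and convex in $r$, and zero exactly at $r=0$. Let $\varphi^*$ be its conjugate in $r$. Suppose that $\varphi(\cdot,1),\varphi^*(\cdot,1)\in L^1(\Omega)$ and that, for some $K\ge2$,
\begin{equation}\label{D2}
\varphi(x,2r)\le K\varphi(x,r),\qquad \varphi^*(x,2r)\le K\varphi^*(x,r).
\end{equation}
The spaces $V:=L^\varphi(\Omega)$ and $\calV:=L^\varphi(Q)$ consist of the measurable functions $v$ for which $\varphi(\cdot,v)$ is integrable. We use the following facts from~\cite[\S\S2--4]{AS}. These spaces are reflexive, embed into $L^1$, and have duals $V^*=L^{\varphi^*}(\Omega)$ and $\calV^*=L^{\varphi^*}(Q)$. In all four spaces, norm convergence is equivalent to modular convergence, and $L^\infty$ is a dense subspace. Consequently, translations in time are continuous in $\calV$ and $\calV^*$. We write $\duav{\eta,v}=\int_\Omega\eta v$.

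\begin{df}[Weight]
A \emph{weight} is a Borel function $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and satisfies, for some $H\ge1$ and $0<a\le b$,
\[
H^{-1}\theta^ah(r)\le h(\theta r)\le H\theta^bh(r)\qquad\text{for } r>0,\ \theta\ge1 .
\]
\end{df}

For a weight $h$, the integral $\int_0^rh(\lam)\,\d\lam/\lam$ is comparable to $h(r)$.

\subsection{The critical exponent}\label{Ss:crit}

Let $p\ne2$. On the interval in \eqref{crit}, the left-hand side decreases to $0$ and the right-hand side increases from $0$. Thus $s_*$ is well defined, and $\max\{1,p'-1\}<q_*<p'$. For any $p>1$ and $\max\{1,p-1\}<s<p$, put
\[
k_-(s):=\frac{(p-s)(s-1)}{s(s-p+1)},\qquad k_+(s):=\Big(\frac{s(s-1)}{(p-s)(s-p+1)}\Big)^{1/(p-1)} .
\]
The inequality $k_-<k_+$ is equivalent to $(p-s)^p(s-1)^{p-2}<s^p(s-p+1)^{p-2}$, that is, to $s>s_*$. If $p\ne2$, then $k_-(s_*)=k_+(s_*)$. We fix
\[
k(s):=\min\big\{k_-(s)+1,\ \tfrac12(k_-(s)+k_+(s))\big\}\quad(s_*<s<p),\qquad k(p):=1 .
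\]
This function is positive and continuous on $(s_*,p]$, and $k_-<k<k_+$ on $(s_*,p)$.

\section{Assumptions and main results}\label{S:main}

We consider the problem
\begin{equation}\label{eq}
\alpha(x,u_t)+\eta=f\ \text{ a.e.\ in } Q,\qquad \eta(t)\in B(u(t))\ \text{ for a.e. } t,\qquad u(0)=u_0 .
\end{equation}

\subsection{Assumptions on $\alpha$}

The first hypothesis is that of~\cite{AS}.

\begin{assu}[Hypotheses on $\alpha$]\label{hp:A}
We have $\alpha=\partial_r\varphi$, where $\varphi$ is as in \S\ref{Ss:MO} and is strictly convex and of class $C^1$ in $r$.
\end{assu}

Then $\alpha(x,\cdot)$ is an odd increasing homeomorphism of $\R$ with inverse $\beta=\partial_r\varphi^*$. Set $\Phi(x,r):=r\alpha(x,r)$ and $L:=K^2$. From $\varphi(r)\le r\alpha(r)\le\varphi(2r)$ and the same inequalities for $\varphi^*$ and $\beta$, we get
\begin{equation}\label{doub}
\varphi\le\Phi\le K\varphi,\qquad \alpha(2r)\le L\alpha(r),\qquad 2\alpha(r)\le\alpha(Lr)\qquad(r\ge0).
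\end{equation}
Given a weight $h$, we measure velocities and forces by
\[
\varrho_h(v):=\iint_Q\Phi(x,v)\,h(|v|),\qquad \varrho_h^*(f):=\varrho_h(\beta(\cdot,f)).
\]
By \eqref{doub}, $\varrho^*_h(f_1\pm f_2)\le C(\varrho_h^*(f_1)+\varrho_h^*(f_2))$. By the \emph{power case} we mean $\alpha(r)=|r|^{p-2}r$ and $V=L^p(\Omega)$, with $1<p<\infty$.

\subsection{Assumptions on $B$}

\begin{assu}[Hypotheses on $B$]\label{hp:B}
We have $B=\partial E:V\to2^{V^*}$, where $E:V\to[0,\infty]$ is proper, convex and lower semicontinuous. Moreover,
\begin{equation}\label{BC}
E(y+P(u-y))+E(u-P(u-y))\le E(y)+E(u)
\end{equation}
for all $u,y\in V$ and all nondecreasing $1$-Lipschitz $P:\R\to\R$ with $P(0)=0$.
\end{assu}

This is the condition of B\'enilan and Crandall~\cite{BC} for complete accretivity. It is satisfied by the concrete operators considered in~\cite{AS}; see Section~\ref{S:appl}. Assumption~\ref{hp:B} is preserved if $E$ is replaced by $E(-\,\cdot)$, by a positive multiple of $E$, or by the \emph{tilted energy}
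\begin{equation}\label{tilt}
E-E(y)-\duav{\zeta,\cdot-y},\qquad \zeta\in B(y),
\end{equation}
which vanishes at $y$ and has subdifferential $B-\zeta$.

If $\eta\in B(u)$, then \eqref{BC} and the subgradient inequality give
\begin{equation}\label{BC1}
E(y+P(u-y))\le E(y)+\duav{\eta,P(u-y)}\qquad\text{for } y\in V .
\end{equation}
It follows that, for every nondecreasing Lipschitz $P$ with $P(0)=0$,
\begin{equation}\label{BC2}
\int_\Omega(\eta-\zeta)P(u-y)\ge0\qquad\text{for }\eta\in B(u),\ \zeta\in B(y).
\end{equation}

To treat forces outside $V^*$, we extend $B$ by closure. We write $\eta\in\overline B(u)$ if there are $\eta_n\in B(u_n)$ with $u_n\to u$ strongly and $\eta_n\to\eta$ weakly in $L^1(\Omega)$. For bounded $P$, inequality \eqref{BC2} remains true for $\eta\in\overline B(u)$. The next hypothesis is used only for existence. It holds for the $m$-Laplacian, for all $m$, $p$ and $N$.

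\begin{assu}[Compactness and closure]\label{hp:C}
The sublevel sets of $E+\|\cdot\|_V$ are relatively compact in $L^1(\Omega)$, and $\overline B$ is single-valued.
\end{assu}

\subsection{Main results}

We call $(u,\eta)$ an \emph{admissible pair} if $u\in W^{1,1}(0,T;V)$, $u_t\in\calV$, $\eta\in\calV^*$ and $\eta(t)\in B(u(t))$ for a.e.\ $t$. For such a pair, $E(u(\cdot))$ is finite on $[0,T]$ and
\begin{equation}\label{chain}
E(u(t))=E(u(0))+\int_0^t\!\!\int_\Omega u_t\eta .
\end{equation}
This is~\cite[Theorem 7.1]{AS}, whose proof uses no compactness. A \emph{strong solution} is an admissible pair satisfying \eqref{eq}.

The initial datum is measured by
\[
\omega(\lam):=\sup\Big\{E(u_0)-E(u_0\pm w)-\int_\Omega\alpha(x,\lam)w\ :\ 0\le w\le\lam T\Big\},
\]
where the supremum is also taken over the two signs, and by
\[
[u_0]_h:=\int_0^\infty\omega(\lam)h(\lam)\frac{\d\lam}{\lam}.
\]
Note that $0\le\omega\le E(u_0)$. By convexity, the supremum may be restricted to $\|w\|_\infty<\lam T$, so $\omega$ is lower semicontinuous.

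\begin{thm}[Maximal $L^q$-regularity]\label{T:Lq}
In the power case, let Assumption~\ref{hp:B} hold. Let $q_*(p)<q<\infty$ and $s:=(p-1)q$, and put
\[
N_q(u_0):=\begin{cases}|Q|^{1-s/p}E(u_0)^{s/p}&\text{if } q\le p',\\ [u_0]_h\ \text{ with } h(r)=r^{s-p}&\text{if } q>p'.\end{cases}
\]
There is $C=C(p,q)$ such that every strong solution of \eqref{eq} satisfies
\begin{equation}\label{est}
\|u_t\|^s_{L^s(Q)}+\|\eta\|^q_{L^q(Q)}\le C\big(\|f\|^q_{L^q(Q)}+N_q(u_0)\big).
\end{equation}
If $\eta_0\in B(u_0)$, then $N_q(u_0)$ may be replaced by $T\|\eta_0\|^q_{L^q(\Omega)}$.
\end{thm}

\begin{thm}[Existence]\label{T:ex}
In the power case, let Assumptions~\ref{hp:B} and~\ref{hp:C} hold. Let $q_*(p)<q<\infty$, $f\in L^q(Q)$ and $u_0\in D(E)$. Then there exist $u\in W^{1,1}(0,T;L^1(\Omega))$ and $\eta\in L^1(Q)$ which satisfy \eqref{est} and solve \eqref{eq} with $\overline B$ in place of $B$. If $q\ge p'$, then $(u,\eta)$ is a strong solution.
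\end{thm}

\begin{thm}[Maximal regularity in Musielak-Orlicz spaces]\label{T:MO}
Let Assumptions~\ref{hp:A} and~\ref{hp:B} hold, and let $h$ be a weight. There is $C=C(K,h)$ such that every strong solution of \eqref{eq} satisfies
\[
C^{-1}\big(\varrho_h^*(f)+[u_0]_h\big)\le\varrho_h(u_t)+\varrho_h^*(\eta)\le C\big(\varrho_h^*(f)+[u_0]_h\big),
\]
where infinite values are allowed. Moreover, $[u_0]_h\le C\varrho_h^*(\eta_0)$ for $\eta_0\in B(u_0)$.
\end{thm}

To state the optimality, let $\alpha$ be an odd increasing homeomorphism of $\R$, let $1<m<\infty$, and consider the following weak form of maximal regularity: for some $C$,
\begin{equation}\label{weakMR}
\|\Delta_mu\|_{L^q(Q)}\le C\big(1+\|\alpha(u_t)-\Delta_mu\|_{L^q(Q)}\big)
\end{equation}
for all $u\in C_c^\infty(Q)$ with $\Delta_mu\in L^\infty(Q)$.

\begin{thm}[Optimality]\label{T:opt}
The following statements hold for all $m$, $\Omega$ and $T$.
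\begin{enumerate}
\item[\rm(i)] If $\alpha(r)=|r|^{p-2}r$ and $1<q<\infty$, then \eqref{weakMR} holds if and only if $q>q_*(p)$.
\item[\rm(ii)] In general, \eqref{weakMR} holds for some $q\in(1,\infty)$ if and only if
\begin{equation}\label{D2inf}
\limsup_{r\to\infty}\frac{\alpha(2r)}{\alpha(r)}<\infty\quad\text{and}\quad\limsup_{r\to\infty}\frac{\alpha^{-1}(2r)}{\alpha^{-1}(r)}<\infty .
\end{equation}
In that case it holds for all sufficiently large finite $q$.
\end{enumerate}
\end{thm}

\section{A one-sided chain rule}\label{S:chain}

In this section Assumptions~\ref{hp:A} and~\ref{hp:B} are in force. For $\lam,\mu\ge0$ and $(v,\eta)\in\R^2$, set
\[
\Gamma_{\lam,\mu}:=(v+\lam)^+(\eta+\mu)^+,\qquad \ell_{\lam,\mu}:=-\lam\mu-\mu v-\lam\eta,\qquad U_{\lam,\mu}:=\Gamma_{\lam,\mu}+\ell_{\lam,\mu}.
\]
Thus $U_{\lam,\mu}=v\eta$ on the quadrant $\{v\ge-\lam,\ \eta\ge-\mu\}$, and $U_{\lam,\mu}=\ell_{\lam,\mu}$ outside it.

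\begin{df}[Discrete trajectory]
A \emph{discrete trajectory} consists of points $u_0,\dots,u_J\in V$, together with steps $\tau_j>0$ and forces $\eta_j\in B(u_j)$ for $1\le j\le J$. We put $v_j:=(u_j-u_{j-1})/\tau_j$. For a function $F$ of $(v,\eta)$, possibly depending also on $x$, we write
\[
\calI[F]:=\sum_{j=1}^J\tau_j\int_\Omega F(v_j,\eta_j).
\]
\end{df}

\begin{lem}[Discrete one-sided chain rule]\label{L:disc}
Consider a discrete trajectory, a constant $\lam\ge0$, and nonnegative functions $\mu\in V^*$ and $w_0\in V$. Define $w_j:=(w_{j-1}-\tau_j(v_j+\lam))^+$. Then
\[
E(u_J+w_J)+\duav{\mu,w_J}\le E(u_0+w_0)+\duav{\mu,w_0}+\calI[U_{\lam,\mu}].
\]
In particular, $\calI[U_{\lam,\mu}]\ge-E(u_0)$.
\end{lem}

\begin{proof}
The functions $y_j:=u_j+w_j$ satisfy $y_j=y_{j-1}+P(u_j-y_{j-1})$ with $P(r)=\max\{r,-\lam\tau_j\}$. Put $d_j:=(\tau_j(v_j+\lam)-w_{j-1})^+$. Then $0\le d_j\le\tau_j(v_j+\lam)^+$ and
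\[
y_j-y_{j-1}=d_j-\lam\tau_j,\qquad w_j-w_{j-1}=d_j-\tau_j(v_j+\lam).
\]
We may assume $E(y_0)<\infty$. By \eqref{BC1}, the increment of $E(y_j)+\duav{\mu,w_j}$ at step $j$ is at most
\[
\duav{\eta_j+\mu,d_j}+\tau_j\int_\Omega\ell_{\lam,\mu}(v_j,\eta_j)\le\tau_j\int_\Omega U_{\lam,\mu}(v_j,\eta_j).
\]
Sum over $j$. For the last assertion, take $w_0=0$.
\end{proof}

\begin{lem}[Sampling]\label{L:samp}
Let $(u,\eta)$ be admissible and $0<b\le T$. There is a sequence of partitions $0=t_0<\dots<t_J<b$ with $t_J\to b$ and $\eta(t_j)\in B(u(t_j))$ for $j\ge1$, having the following property. The step functions equal on $(t_{j-1},t_j)$ to
\[
\frac{u(t_j)-u(t_{j-1})}{t_j-t_{j-1}}\qquad\text{and}\qquad\eta(t_j),
\]
and to zero for $t>t_J$, converge to $u_t1_{(0,b)}$ in $\calV$ and to $\eta1_{(0,b)}$ in $\calV^*$, respectively.
\end{lem}

\begin{proof}
Take $t_j=(j-1+\theta)\tau$ for $j\ge1$, with $\theta\in(0,1)$ and $J$ maximal. The mean over $\theta$ of $\sum_j\int_{t_{j-1}}^{t_j}\int_\Omega\varphi^*(\eta(t_j)-\eta(t))$ is at most
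\[
\sup_{0<\sigma<\tau}\int_\sigma^b\!\!\int_\Omega\varphi^*(\eta(t)-\eta(t-\sigma)),
\]
which tends to $0$ with $\tau$. A suitable choice of $\theta=\theta(\tau)$ gives the assertions on $\eta$. The difference quotients are time averages of $u_t$. Averaging does not increase the modular, by Jensen's inequality, and the averages of a bounded function converge to it in $\calV$. We conclude by density.
\end{proof}

\begin{thm}[One-sided chain rule]\label{T:chain}
Let $(u,\eta)$ be admissible, $0<t\le T$ and $\lam\ge0$. Let $\mu\in V^*$ and $w\in V$ be nonnegative. Then there is $w'\in V$ with $0\le w'\le w+\int_0^t(u_t+\lam)^-$ such that
\[
E(u(t)+w')+\duav{\mu,w'}\le E(u(0)+w)+\duav{\mu,w}+\int_0^t\!\!\int_\Omega U_{\lam,\mu}(u_t,\eta).
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{L:disc} with $w_0=w$ to the trajectories of Lemma~\ref{L:samp} with $b=t$. By Jensen's inequality, $w_J$ satisfies the bounds required of $w'$. Hence a subsequence converges weakly in $V$ to some $w'$ with these bounds. Now use the weak lower semicontinuity of $E$, the continuity of $(v,\eta)\mapsto\iint U_{\lam,\mu}(v,\eta)$ on $\calV\times\calV^*$, and $U_{\lam,\mu}(0,0)=0$.
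\end{proof}

\section{Truncation of the chain rule}\label{S:trunc}

This section concerns the power case, under Assumption~\ref{hp:B}. On $\R^2$ we define
\[
\ff(v,\eta):=|v|^{p-2}v+\eta,\qquad \rho(v,\eta):=\max\{|v|,|\eta|^{1/(p-1)}\},\qquad\Sigma:=\{\ff=0\}.
\]
Homogeneity refers to the dilations $(v,\eta)\mapsto(\theta v,\theta^{p-1}\eta)$, $\theta>0$. If $s>s_*$, then $|v|+|\eta|=o(\rho^s)$ as $\rho\to\infty$.

Let $\calG$ be the class of Borel functions $F$ on $\R^2$, with $|F|\le C(1+\rho^p)$, such that
\[
\calI[F]\ge-E(u_0)
\]
for every $E$ satisfying Assumption~\ref{hp:B} and every discrete trajectory. It contains $v\eta$, by convexity, and all $U_{\lam,\mu}$ with constant $\lam,\mu\ge0$. It is closed under averages of families with a common growth bound. If $F\in\calG$, then also
\[
F(-v,-\eta)\in\calG,\qquad\theta^{-p}F(\theta v,\theta^{p-1}\eta)\in\calG .
\]
For the second assertion, replace $E$ by $\theta^{p-1}E$ and $\tau_j$ by $\tau_j/\theta$.

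\subsection{Superposition of levels}

\begin{lem}\label{L:hom}
Let $s_*<s<p$ and $q=s/(p-1)$, and write $\mu=(k(s)\lam)^{p-1}$. Then
\[
J_\pm(s):=\int_0^\infty U_{\lam,\mu}(\pm1,\mp1)\,\lam^{s-p-1}\,\d\lam<0 .
\]
Moreover, for all $A,R>0$ there are $c,C>0$ such that, on $\R^2$,
\begin{equation}\label{hom}
\int_R^\infty\big(\ell_{\lam,\mu}+\Gamma_{\lam,\mu}1_{\{\ff\le A\lam^{p-1}\}}\big)\lam^{s-p-1}\,\d\lam\le C(1+|\ff|^q)-c\rho^s .
\end{equation}
\end{lem}

\begin{proof}
Let $k=k(s)$. Splitting the integrals at $\lam=1/k$ and $\lam=1$, respectively, we find
\begin{align*}
J_+(s)&=(p-1)k^{p-1-s}\Big[\frac1{s(s-p+1)}-\frac{k}{(p-s)(s-1)}\Big],\\
J_-(s)&=\frac{k^{p-1}}{s(s-1)}-\frac1{(p-s)(s-p+1)} .
\end{align*}
These are negative because $k_-(s)<k<k_+(s)$.

The function $\Lambda:=\max\{v^-,(\eta^-)^{1/(p-1)}/k,(\ff^+/A)^{1/(p-1)}\}$ is continuous, homogeneous of degree one and positive off the origin. The bracket in \eqref{hom} equals $\ell_{\lam,\mu}$ for $\lam<\Lambda$ and $v\eta$ for $\lam>\Lambda$. Hence the integral over $(0,\infty)$ is finite and continuous off the origin, and homogeneous of degree $s$. It is negative on $\Sigma\setminus\{0\}$, since $J_\pm(s)<0$. By compactness of $\{\rho=1\}$, it is at most $C|\ff|^q-2c\rho^s$.

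If $\Lambda\ge R$, the integral over $(0,R)$ is $O(1+|v|+|\eta|)$ and can be absorbed. If $\Lambda<R$, both $\rho$ and the left-hand side of \eqref{hom} are bounded.
\end{proof}

Without the cutoff in \eqref{hom}, the integral would grow like $v\eta$ in the first quadrant. The rest of this section shows that the cutoff may be inserted at an acceptable cost.

\begin{lem}[An auxiliary function]\label{L:W}
Let $s_*<s_0<p$ and $q_0=s_0/(p-1)$. There is a continuous $W\in\calG$ with the following properties:
\begin{enumerate}
\item[\rm(a)] $W=v\eta$ in an open neighborhood $\mathcal O$ of the origin;
\item[\rm(b)] $W\le C(1+|\ff|^{q_0})-c\rho^{s_0}$ on $\{\ff\ge-1\}$;
\item[\rm(c)] $W\le-c_1(1+|v|+|\eta|)$ on $\{|\ff|\le c_1\}\setminus\mathcal O$, for some $c_1\in(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By reflection, it suffices to obtain (b) on $\{\ff\le1\}$ instead. We let the exponent pass slowly from $p$ to $s_0$. For $\vep>0$ and $\lam>0$, put
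\[
d(\lam):=\min\{\vep\log^+\lam,\ p-s_0\},\qquad g(\lam):=\exp\Big(-\int_0^\lam d(r)\frac{\d r}r\Big),
\]
and $\mu(\lam):=\big(k(p-d(\lam))\lam\big)^{p-1}$. Define
\[
W:=\int_0^\infty U_{\lam,\mu(\lam)}\,d(\lam)g(\lam)\frac{\d\lam}\lam .
\]
This is an average with respect to the probability measure $-g'(\lam)\,\d\lam$, which is carried by $[1,\infty)$. Since $|U_{\lam,\mu(\lam)}|\le C\rho^p$, the function $W$ is continuous and lies in $\calG$. It clearly satisfies (a).

For $\lam\ge R:=\exp((p-s_0)/\vep)$, the measure is a multiple of $\lam^{s_0-p-1}\d\lam$ and $\mu(\lam)=(k(s_0)\lam)^{p-1}$. On $\{\ff\le1\}$, this part of the integral is estimated by \eqref{hom} with $A=1$. For $1\le\lam\le R$, the functions $\Gamma_{\lam,\mu(\lam)}$ are uniformly bounded on $\{\ff\le1\}$, so the remaining part is $O(1+|v|+|\eta|)$. This proves (b).

We claim that $W<0$ on $\Sigma\setminus\{0\}$ if $\vep$ is small. Otherwise there are $\vep_n\to0$, $\theta_n>0$ and a fixed sign such that $W_n(\pm\theta_n,\mp\theta_n^{p-1})\ge0$, where the index $n$ refers to $\vep_n$. We may assume $d_n(\theta_n)\to\bar d\in[0,p-s_0]$. For each $\lam>0$, we then have $d_n(\theta_n\lam)\to\bar d$ and
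\[
\gamma_n(\lam):=\frac{g_n(\theta_n\lam)}{g_n(\theta_n)}\to\lam^{-\bar d},\qquad\gamma_n(\lam)\le\max\{1,\lam^{s_0-p}\}.
\]
Put $\tilde\mu_n(\lam):=\theta_n^{1-p}\mu_n(\theta_n\lam)$. There is $b$, independent of $n$, such that $U_{\lam,\tilde\mu_n(\lam)}(\pm1,\mp1)$ equals $-1$ for $\lam\ge b$ and is $O(\lam+\lam^{p-1})$ for $\lam\le b$. By homogeneity,
\[
\frac{W_n(\pm\theta_n,\mp\theta_n^{p-1})}{\theta_n^p\,g_n(\theta_n)}=-\gamma_n(b)+\int_0^bU_{\lam,\tilde\mu_n(\lam)}(\pm1,\mp1)\,d_n(\theta_n\lam)\gamma_n(\lam)\frac{\d\lam}\lam .
\]
Dominated convergence applies because $s_0>\max\{1,p-1\}$. The limit is $\bar dJ_\pm(p-\bar d)<0$ if $\bar d>0$, and $-1$ if $\bar d=0$. This contradiction proves the claim.

Finally, (c) follows from (b) for large $\rho$, and from the claim and compactness for bounded $\rho$.
\end{proof}

\subsection{A comparison lemma}

\begin{lem}[Upper trajectory]\label{L:up}
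Consider a discrete trajectory, a constant $\nu\in\R$, and $\bar u_0\in V$ with $\bar u_0\ge u_0$. There is a discrete trajectory $(\bar u_j,\bar\eta_j)$, starting from $\bar u_0$ and with the same steps, such that for $1\le j\le J$:
\begin{enumerate}
\item[\rm(i)] $\bar u_j\ge u_j$ and $\int_\Omega\bar\eta_j\ge\int_\Omega\eta_j$;
\item[\rm(ii)] $\ff(\bar v_j,\bar\eta_j)\ge\nu$;
\item[\rm(iii)] a.e.\ on $\{\ff(\bar v_j,\bar\eta_j)>\nu\}$, we have $\bar u_j=u_j$, $\bar v_j\le v_j$ and $\bar\eta_j\le\eta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\bar u_{j-1}\ge u_{j-1}$ is given. We solve an obstacle problem by penalization. Put
\[
a(x,r):=\nu-\alpha\Big(\frac{r-\bar u_{j-1}(x)}{\tau_j}\Big),\qquad z:=(\eta_j-a(u_j))^+\in L^{p'}(\Omega),
\]
and, with $\chi(r):=\min\{1,(1-r)^+\}$,
\[
b_\vep(x,r):=a(x,r)+z(x)\,\chi\Big(\frac{r-u_j(x)}\vep\Big).
\]
The function $b_\vep$ is continuous and strictly decreasing in $r$, and nondecreasing in $\vep$. Also, $b_\vep(u_j)\ge\eta_j$. The functional $E(w)-\int_\Omega\int_0^wb_\vep(x,r)\,\d r$ is convex and coercive on $L^p(\Omega)$, and its second term is of class $C^1$. Its minimizer $w_\vep$ therefore satisfies $\zeta_\vep:=b_\vep(w_\vep)\in B(w_\vep)$.

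On $\{w_\vep<u_j\}$ we have $\zeta_\vep>\eta_j$. By \eqref{BC2} with $P(r)=r^+$, this set is null. The same argument gives $w_\vep\le w_{\vep'}$ for $\vep<\vep'$. Next, \eqref{BC2} with $P(r)=\min\{nr^+,1\}$ and $n\to\infty$ yields $\int_{\{w_\vep>u_j\}}(\zeta_\vep-\eta_j)\ge0$. On $\{w_\vep=u_j\}$ we have $\zeta_\vep\ge\eta_j$. Hence $\int_\Omega\zeta_\vep\ge\int_\Omega\eta_j$.

As $\vep\downarrow0$, $w_\vep$ decreases to some $\bar u_j\ge u_j$, with convergence in $L^p$. Along a sequence, $\chi((w_\vep-u_j)/\vep)$ converges weakly-$*$ to a function $\bar\chi$ with values in $[0,1]$ that vanishes on $\{\bar u_j>u_j\}$. Since $B$ is demiclosed,
\[
\bar\eta_j:=a(\bar u_j)+z\bar\chi\in B(\bar u_j).
\]
Then (i) holds, and $\ff(\bar v_j,\bar\eta_j)=\nu+z\bar\chi$ gives (ii). Where $z\bar\chi>0$, we have $\bar u_j=u_j$. There $\bar v_j\le v_j$, and $\bar\eta_j\le a(u_j)+z=\eta_j$.
\end{proof}

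We write $\bar\calI$ for the functional $\calI$ of the upper trajectory.

\subsection{The truncated inequality}

\begin{prop}[Truncated chain rule]\label{P:trunc}
Let $s_*<s_0<p$, $q_0=s_0/(p-1)$ and $k>0$. There are $A,C_0>0$ such that, for all $\lam>0$ and $\mu=(k\lam)^{p-1}$,
\[
\widetilde U_\lam:=\ell_{\lam,\mu}+\Gamma_{\lam,\mu}1_{\{\ff\le A\lam^{p-1}\}}+C_0\lam^{p-s_0}|\ff|^{q_0}1_{\{\ff>A\lam^{p-1}\}}\in\calG .
\]
\end{prop}

\begin{proof}
By dilation, it suffices to treat one value of $\lam$. Let $W$ be as in Lemma~\ref{L:W}. Fix $\lam$ so small that $\lam,\mu\le c_1$ and $\nu:=\ff(-\lam,-\mu)\ge-c_1$, and drop the indices $\lam,\mu$. Put
\[
G:=\Gamma1_{\{\ff\le c_1\}}+C_1|\ff|^{q_0}1_{\{\ff>c_1\}}.
\]
Then $G\ge0$, and $G=0$ on $\{\ff=\nu\}$. Since $\Gamma$ is bounded on $\{\ff\le c_1\}$, the function $G$ is nondecreasing in each variable if $C_1$ is large. For large $C_1$ we also have
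\begin{equation}\label{WG}
W\le\ell+G\qquad\text{on }\{\ff\ge\nu\}.
\end{equation}
Indeed, where $\ff>c_1$ this follows from (b). Suppose $\nu\le\ff\le c_1$. Outside $\mathcal O$, property (c) gives $W\le\ell$. In $\mathcal O$ we have $W-\ell=(v+\lam)(\eta+\mu)\le\Gamma$, because the two factors cannot both be negative when $\ff\ge\nu$.

Given a discrete trajectory, apply Lemma~\ref{L:up} with this $\nu$ and $\bar u_0=u_0$. Since $\sum_j\tau_j(\bar v_j-v_j)=\bar u_J-u_J$, property (i) gives $\bar\calI[\ell]\le\calI[\ell]$. Properties (ii) and (iii) give $\bar\calI[G]\le\calI[G]$. By \eqref{WG},
\[
-E(u_0)\le\bar\calI[W]\le\bar\calI[\ell+G]\le\calI[\ell+G].\qedhere
\]
\end{proof}

\begin{prop}[Discrete maximal regularity]\label{P:disc}
Let $s_*<s\le p$ and $q=s/(p-1)$. There is $C=C(p,q)$ such that every discrete trajectory satisfies
\[
\calI[\rho^s]\le C\big(\calI[|\ff|^q]+\calI[1]^{1-s/p}E(u_0)^{s/p}\big).
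\]
\end{prop}

\begin{proof}
For $s=p$, use $v\eta\in\calG$ and $v\eta=v\ff-|v|^p\le C|\ff|^{p'}-c\rho^p$.

For $s<p$, apply Proposition~\ref{P:trunc} with some $s_0\in(s_*,s)$ and $k=k(s)$. We have $|\widetilde U_\lam|\le C\rho^p$ uniformly in $\lam$, because $\widetilde U_\lam=v\eta$ unless $\lam\le C\rho$. Hence
\[
(p-s)\int_1^\infty\widetilde U_\lam\,\lam^{s-p-1}\,\d\lam\in\calG .
\]
Since $s>s_0$, the last term of $\widetilde U_\lam$ contributes at most $C|\ff|^{q_0}|\ff|^{(s-s_0)/(p-1)}=C|\ff|^q$. The other terms are estimated by \eqref{hom}. Thus $C(1+|\ff|^q)-c\rho^s\in\calG$. Dilating this function, we get for all $\theta>0$
\[
c\,\calI[\rho^s]\le C\,\calI[|\ff|^q]+C\theta^s\calI[1]+\theta^{s-p}E(u_0).
\]
It remains to optimize in $\theta$.
\end{proof}

\section{Proofs of Theorems \ref{T:Lq} and \ref{T:MO}}\label{S:est}

We begin with Theorem~\ref{T:MO}. Put $v:=u_t$, $g:=\beta(\cdot,f)\in\calV$ and $e(w):=E(u_0)-E(u_0+w)$. For $\lam>0$, let $\mu:=\alpha(\cdot,\lam)\in V^*$ and
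\[
F(\lam):=\iint_{\{|v|\ge\lam\}}\Phi(v),\qquad G(\lam):=\iint_{\{|g|\ge\lam\}}\Phi(g).
\]
Let $\vep\in(0,1/2)$. Constants that depend on $\vep$ are denoted by $C_\vep$.

\subsection{An inequality between level sets}

Apply Theorem~\ref{T:chain} to the admissible pair $(u(T-\cdot),\eta(T-\cdot))$, with $t=T$ and $w=0$, and use \eqref{chain}. We obtain a function, again called $w$, with $0\le w\le\int_0^T(v-\lam)^+$ and
\[
0\le e(w)-\duav{\mu,w}+\iint_Q\big(U_{\lam,\mu}(-v,\eta)+v\eta\big).
\]
Put $a:=v-\lam$ and $b:=-\eta-\mu=\alpha(v)-\mu-f$. The integrand equals $a^-b^--ab=(ab)^--a^+b^+$. Therefore
\begin{equation}\label{lev}
\iint_Qa^+b^+\le\iint_Q(ab)^-+e(w)-\duav{\mu,w}.
\end{equation}

Where $ab<0$, we have $|\alpha(v)-\mu|+|b|=|f|$. If also $|f|\le\vep\mu$, then $\alpha(v)\ge\mu/2$. By \eqref{doub}, this gives $v\ge\lam/L$ and $(ab)^-\le2L\vep\Phi(v)$. If instead $|f|>\vep\mu$, then $\lam+|v|\le C_\vep|g|$ and $(ab)^-\le C_\vep\Phi(g)$.

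Where $v\ge L\lam$, there are again two cases. If $|f|\le\alpha(v)/4$, then $a^+b^+\ge\Phi(v)/8$. Otherwise $v\le L^2|g|$ and $\Phi(v)\le C\Phi(g)$. Thus \eqref{lev} implies
\begin{equation}\label{lev2}
\iint_{\{v\ge L\lam\}}\Phi(v)\le16L\vep F(\lam/L)+C_\vep G(\lam/C_\vep)+8\big(e(w)-\duav{\mu,w}\big).
\end{equation}

\subsection{The initial term}

By \eqref{doub}, there is $M=M(K,\vep)\ge2$ with $K\alpha(2r/M)\le\vep\alpha(r)$ for $r\ge0$. Set $k_0:=0$ and, for $j\ge0$,
\[
k_{j+1}:=2^jM\lam T,\qquad w_j:=\min\{w,k_{j+1}\}-\min\{w,k_j\}.
\]
Condition \eqref{BC} gives $e(z)\le e(\min\{z,k\})+e((z-k)^+)$ for $z\in V$ and $k>0$. Hence
\[
e(w)\le\sum_{j<n}e(w_j)+e((w-k_n)^+).
\]
The last term has nonpositive upper limit as $n\to\infty$, by lower semicontinuity of $E$. Since $e$ is concave and $e(0)=0$,
\[
e(w_j)\le Me(w_j/M)\le M\omega(2^j\lam)+\int_\Omega\alpha(2^j\lam)w_j .
\]
For $j=0$ the last integral is at most $\duav{\mu,w}$. For $j\ge1$, we have $2^j\lam\le2w/(MT)$ on $\{w_j>0\}$. By \eqref{doub} and Jensen's inequality, the sum of these integrals over $j\ge1$ is at most
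\[
\int_\Omega\alpha\Big(\frac{2w}{MT}\Big)w\le\vep T\int_\Omega\varphi(w/T)\le\vep\iint_Q\varphi((v-\lam)^+)\le\vep F(\lam).
\]
Insert this into \eqref{lev2} and add the corresponding inequality for $-u$. The result is
\begin{equation}\label{goodl}
F(L\lam)\le C\vep F(\lam/L)+C_\vep G(\lam/C_\vep)+C_\vep\sum_{j\ge0}\omega(2^j\lam).
\end{equation}

\subsection{The upper bound}

Since $F$ is bounded, $I(R):=\int_0^RF(\lam)h(\lam)\,\d\lam/\lam$ is finite. Use \eqref{goodl} with $L\lam$ in place of $\lam$, together with the growth bounds for $h$. We get
\[
I(R)\le I(L^2R)\le C\int_0^RF(L^2\lam)h(\lam)\frac{\d\lam}\lam\le C\vep I(R)+C_\vep\big(\varrho_h^*(f)+[u_0]_h\big).
\]
Here the series in $j$ is summed by the lower growth bound for $h$. Fix $\vep$ small, absorb $I(R)$, and let $R\to\infty$. By Fubini's theorem, this bounds $\varrho_h(v)$. The equation then bounds $\varrho_h^*(\eta)$.

\subsection{The lower bound}

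The bound for $\varrho^*_h(f)$ follows from the equation. To estimate $[u_0]_h$, let $0\le w\le\lam T$. Combine Theorem~\ref{T:chain} with \eqref{chain} and the subgradient inequality at $u(t)$. For a.e.\ $t$, this gives
\[
e(w)-\duav{\mu,w}\le\int_\Omega(\eta(t)+\mu)^-\Big(\lam T+\int_0^T|v|\Big)+\iint_Q\big((v+\lam)(\eta+\mu)\big)^- .
\]
Let $\hat v:=T^{-1}\int_0^T|v|\,\d t$ and $\gamma:=\max\{|v|,|\beta(\eta)|,\hat v\}$. Both integrands vanish where $\gamma\le\lam$. Elsewhere they are at most $2T\Phi(\gamma)$ and $4\Phi(\gamma)$. Averaging in $t$, and arguing in the same way for $-u$, we find
\[
\omega(\lam)\le6\iint_{\{\gamma>\lam\}}\Phi(\gamma),\qquad\text{so that}\qquad[u_0]_h\le C\big(\varrho_h(v)+\varrho_h^*(\eta)+\varrho_h(\hat v)\big).
\]
Multiplying the inequality $\hat v\le2T^{-1}\int_{\{|v|\ge\hat v/2\}}|v|\,\d t$ by $\alpha(\hat v)h(\hat v)$ shows that $\varrho_h(\hat v)\le C\varrho_h(v)$. This proves the lower bound.

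Finally, if $\eta_0\in B(u_0)$, then
\[
\omega(\lam)\le\lam T\int_\Omega(|\eta_0|-\mu)^+\le T\int_{\{|\beta(\eta_0)|\ge\lam\}}\Phi(\beta(\eta_0)),
\]
whence $[u_0]_h\le C\varrho_h^*(\eta_0)$. Theorem~\ref{T:MO} is proved.\qed

\subsection{Proof of Theorem \ref{T:Lq}}

For $q>p'$, apply Theorem~\ref{T:MO} with $h(r)=r^{s-p}$. For $q_*<q\le p'$, apply Proposition~\ref{P:disc} to the trajectories of Lemma~\ref{L:samp} with $b=T$. Their residuals $\ff(v_j,\eta_j)$ converge to $f$ in $L^{p'}(Q)$, so \eqref{est} follows in the limit. For the last assertion, use the tilted energy \eqref{tilt} with $y=u_0$ and $\zeta=\eta_0$. For this energy $N_q(u_0)=0$, and the forcing is $f-\eta_0$.\qed

\section{Proof of Theorem \ref{T:ex}}\label{S:ex}

By Theorem~\ref{T:Lq}, it suffices to consider $q_*<q\le p'$. Fix $s_0\in(s_*,s)$ and put $q_0:=s_0/(p-1)\in(1,q)$. Norms on $\Omega$ are denoted by $\|\cdot\|_r$. Since $\overline B$ is single-valued, weak compactness gives the following property:
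\begin{equation}\label{cont}
\begin{gathered}
\text{if }\zeta_n\in B(w_n),\ \ w_n\to w\text{ in }L^1\ \text{ and }\ \sup_n\|\zeta_n\|_{q_0}<\infty,\\
\text{then }w\in D(\overline B)\ \text{ and }\ \zeta_n\to\overline Bw\text{ weakly in }L^{q_0}.
\end{gathered}
\end{equation}

\subsection{Approximation and a priori estimates}

Choose bounded functions $f^n$ that are constant in time on the intervals $((j-1)T/n,jT/n]$ and converge to $f$ in $L^q(Q)$. Convex minimization yields discrete trajectories $(u^n_j,\eta^n_j)$, starting from $u_0$ and with steps $T/n$, such that $\ff(v_j^n,\eta_j^n)=f^n_j$. Let $u^n$ be the piecewise linear interpolant, and let $\hat u^n$ and $\eta^n$ be the piecewise constant ones. By Proposition~\ref{P:disc}, $(u^n,\eta^n,f^n)$ satisfies \eqref{est}. In particular, the maps $u^n:[0,T]\to L^s(\Omega)$ are uniformly bounded and uniformly H\"older continuous.

\subsection{Convergence}

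By \eqref{BC1},
\[
E(u_0+T_k(u_j^n-u_0))\le E(u_0)+k\|\eta^n_j\|_1,
\]
and the argument of $E$ differs from $u^n_j$ by at most $Ck^{1-s}$ in $L^1$. By Assumption~\ref{hp:C}, the set of all $u_j^n$ with $\|\eta_j^n\|_1\le R$ is therefore totally bounded in $L^1$, for each $R$. For large $R$, every time $t$ lies within $C/R$ of a time at which $\|\eta^n\|_1\le R$. Hence Ascoli's theorem applies. Along a subsequence,
\begin{gather*}
u^n,\hat u^n\to u\ \text{ in }L^{s_0}(\Omega),\text{ uniformly in }t,\\
u^n_t\to u_t\ \text{ weakly in }L^s(Q),\qquad\eta^n\to\eta\ \text{ weakly in }L^q(Q).
\end{gather*}
The limit satisfies $u(0)=u_0$ and \eqref{est}.

By Fatou's lemma, $\liminf_n\|\eta^n(t)\|_q<\infty$ for a.e.\ $t$. For such $t$, \eqref{cont} shows that $u(t)\in D(\overline B)$ and that
\[
1_{\{\|\eta^n(t)\|_q\le R\}}\int_\Omega\chi\,(\eta^n(t)-\overline Bu(t))\to0\qquad\text{for }\chi\in L^\infty(\Omega),\ R>0 .
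\]
So $\int_\Omega\chi\eta^n(t)\to\int_\Omega\chi\overline Bu(t)$ in measure on $(0,T)$. It follows that $\eta(t)=\overline Bu(t)$ for a.e.\ $t$.

If $q=p'$, then $u(t)\in V$ and $\eta(t)\in V^*$. In \eqref{BC2}, take $P=T_k$ and let $k\to\infty$. The maximal monotonicity of $B$ gives $\eta(t)\in B(u(t))$, so the pair is admissible.

\subsection{Identification of the limit}

It remains to prove $\alpha(u_t)=f-\eta$. Almost every $t_0\in(0,T)$ has the following properties:
\begin{itemize}
\item it is a Lebesgue point of $u_t:(0,T)\to L^s$, and a Lebesgue point with exponent $q$ of $f:(0,T)\to L^q$;
\item $\eta(t_0)=\overline Bu(t_0)\in L^q$;
\item $\|\eta^n(t_0)\|_q$ is bounded along a subsequence, to which we now pass.
\end{itemize}
Fix such a $t_0$, and write $u_*,v_*,\eta_*,f_*$ for the values of $u,u_t,\eta,f$ at $t_0$. Let $\lam\in\R$, $\nu:=\alpha(\lam)$ and $S:=\{f_*-\eta_*\le\nu\}\subset\Omega$. We shall prove that
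\begin{equation}\label{claim}
v_*\le\lam\quad\text{a.e.\ on }S.
\end{equation}
Letting $\lam$ run over the rationals then gives $\alpha(u_t)\le f-\eta$. The opposite inequality follows by applying the argument to $-u$.

\smallskip\noindent
\emph{Step 1: a starting point raised outside $S$.} Fix $M>0$ and put $\phi:=M1_{\Omega\setminus S}$. We construct $\zeta_\delta\in B(w_\delta)$ such that, as $\delta\downarrow0$,
\begin{equation}\label{start}
\frac{w_\delta-u_*}\delta\to\phi\ \text{ in }L^{s_0},\qquad\zeta_\delta\to\eta_*\ \text{ in }L^{q_0}.
\end{equation}
Choose bounded functions $z_\delta$ and $g_\delta$ with $\phi_\delta:=(z_\delta-u_*)/\delta\to\phi$ in $L^s$ and $g_\delta\to\eta_*$ in $L^q$. By minimization, there is $\psi_\delta\in L^p$ such that
\[
\zeta_\delta:=g_\delta-\alpha(\psi_\delta)\in B(w_\delta),\qquad w_\delta:=z_\delta+\delta\psi_\delta .
\]
For bounded nondecreasing Lipschitz $P$ with $P(0)=0$, \eqref{BC2} gives
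\[
\int_\Omega\alpha(\psi_\delta)P(\psi_\delta+\phi_\delta)\le\int_\Omega(g_\delta-\eta_*)P(\psi_\delta+\phi_\delta).
\]
By dominated convergence, we may also take $P(r)=|r|^{s-p}r$. Young's inequality then shows that $\psi_\delta$ is bounded in $L^s$. Hence $w_\delta\to u_*$, and \eqref{cont} implies $\alpha(\psi_\delta)\to0$ weakly in $L^q$. The choice $P=\arctan$ now yields
\[
\int_\Omega\alpha(\psi_\delta)\big(\arctan(\psi_\delta+\phi_\delta)-\arctan\phi_\delta\big)\to0 .
\]
So $\psi_\delta\to0$ in measure, and therefore in $L^{s_0}$. This proves \eqref{start}.

\smallskip\noindent
\emph{Step 2: the upper trajectory.} We use the tilted energy \eqref{tilt} with $y=w_\delta$ and $\zeta=\zeta_\delta$. Let $j_0$ and $j_1$ be the indices of the intervals of the $n$-th partition that contain $t_0$ and $t_0+\delta$. Consider the discrete trajectory
\[
\min\{w_\delta,u^n_{j_0}\},\quad u^n_{j_0},\quad u^n_{j_0+1},\ \dots,\ u^n_{j_1},
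\]
with forces $\eta^n_j-\zeta_\delta$. Its first step is taken to be $\vep_\delta\delta$, where
\[
\vep_\delta:=\delta+\|(w_\delta-u_*)/\delta-\phi\|_{s_0}\to0,
\]
and the other steps are $T/n$. Let $(\bar u_j,\bar\eta_j)$, $j_0\le j\le j_1$, be the upper trajectory of Lemma~\ref{L:up} with constant $\nu$ and starting point $w_\delta$. Write
\[
\calM:=\delta^{-1}\calI,\qquad\bar\calM:=\delta^{-1}\bar\calI,\qquad\Lim:=\limsup_{\delta\downarrow0}\,\limsup_{n\to\infty}.
\]
Below, $C$ is independent of $M$.

Since $\phi\ge0$, the first velocity $(u^n_{j_0}-w_\delta)^+/(\vep_\delta\delta)$ has $L^{s_0}$-norm at most $1$ in the limit $n\to\infty$. So the residual of the first step is bounded in $L^{q_0}$, while its weight in $\calM$ is $\vep_\delta$. The other residuals are $f^n_j-\zeta_\delta$. Therefore
\begin{equation}\label{res}
\Lim\calM\big[|\ff-(f_*-\eta_*)|^{q_0}\big]=0 .
\end{equation}
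Let $\ff_j$ and $\bar\ff_j$ be the residuals of the two trajectories. Lemma~\ref{L:up} gives
\begin{equation}\label{res2}
0\le\bar\ff_j-\nu\le(\ff_j-\nu)^+1_{\{\bar u_j=u^n_j\}}.
\end{equation}
As the tilted energy vanishes at $w_\delta$, Proposition~\ref{P:disc} yields $\Lim\bar\calM[\rho^{s_0}]\le C$. Consequently,
\[
\Lim\max_j\frac{\|\bar u_j-w_\delta\|_1}\delta\le C,\qquad\Lim\max_j\Big\|\frac{\bar u_j-u_j^n}\delta-\phi\Big\|_1\le C,
\]
where the second bound also uses \eqref{start} and the choice of $t_0$. It follows that
\[
\Lim\max_j|\{\bar u_j=u^n_j\}\setminus S|\le C/M .
\]
The function $(f_*-\eta_*-\nu)^+$ belongs to $L^{q_0}$ and vanishes on $S$. So \eqref{res} and \eqref{res2} imply
\begin{equation}\label{oM}
o_M:=\Lim\bar\calM\big[|\ff-\nu|^{q_0}\big]\to0\qquad\text{as }M\to\infty .
\end{equation}

We also have
\begin{equation}\label{mean}
\Lim\big|\bar\calM[\eta]\big|=0 .
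\end{equation}
Indeed, $\bar\eta_j+\zeta_\delta\in B(\bar u_j)$, and $\bar u_j\to u_*$ in $L^1$ uniformly in $j$. By \eqref{cont} and \eqref{start}, $\int_\Omega\bar\eta_j\to0$ uniformly over the steps with $\|\bar\eta_j\|_{q_0}\le R$. The other steps contribute at most $CR^{1-q_0}$.

\smallskip\noindent
\emph{Step 3: conclusion.} Let $W$ be as in Lemma~\ref{L:W}, and put
\[
D:=\lam\eta-\theta^pW(v/\theta,\eta/\theta^{p-1})
\]
with a large $\theta$. On the curve $\{\ff=\nu\}$, the function $D$ vanishes at $(\lam,0)$ and is positive elsewhere. Indeed, in the dilate of $\mathcal O$ it equals $(v-\lam)(\alpha(v)-\alpha(\lam))$, and outside that set it is positive by (c). By (b),
\[
D\ge c\rho^{s_0}-C(1+|\ff-\nu|^{q_0})\qquad\text{on }\{\ff\ge\nu\}.
\]
Hence, given $\vep>0$, we can choose $C_\vep\ge1$ with $|v-\lam|<\vep+C_\vep D$ on the curve. Using the last bound for large $\rho$, and compactness otherwise, we then find $C_\vep'$ such that
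\[
|v-\lam|\le\vep+C_\vep D+C'_\vep|\ff-\nu|^{q_0}\qquad\text{on }\{\ff\ge\nu\}.
\]
The dilate of $W$ belongs to $\calG$, so \eqref{mean} gives $\Lim\bar\calM[D]\le0$. Finally, $u^n_{j_1}\le\bar u_{j_1}=w_\delta+\sum_j\tau_j\bar v_j$, and $\phi=0$ on $S$. Therefore
\[
\int_S(v_*-\lam)^+\le\Lim\bar\calM\big[|v-\lam|\big]\le\vep|\Omega|+C_\vep'o_M .
\]
Let $M\to\infty$, using \eqref{oM}, and then let $\vep\to0$. This proves \eqref{claim} and the theorem.\qed

\section{Proof of Theorem \ref{T:opt}}\label{S:opt}

Here $\alpha$ is an odd increasing homeomorphism of $\R$, and $\ff(v,\eta):=\alpha(v)+\eta$. To \emph{split} an atom of a measure on $\R^2$ means to replace it by two atoms, with the same total mass and barycenter, on a line parallel to one of the axes. A \emph{laminate} is a measure obtained from the Dirac mass at the origin by finitely many splittings.

\begin{lem}[Testing by laminates]\label{L:lam}
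If \eqref{weakMR} holds, then there is $C$ such that every laminate $\pi$ satisfies
\begin{equation}\label{lam}
\int|\eta|^q\,\d\pi\le C\Big(1+\int|\ff|^q\,\d\pi\Big).
\end{equation}
\end{lem}

\begin{proof}
Every laminate is the weak limit of the distributions of a uniformly bounded sequence of pairs $(w_t,-w_{yy})$ with $w=w(y,t)\in C_c^\infty((0,1)^2)$. This follows by induction on the number of splittings. To split an atom $z$, take a cutoff $\chi$ that is supported in the open set where $(w_t,-w_{yy})$ is close to $z$ and equals $1$ on most of it. Add to $w$ either $\vep\chi\vartheta(t/\vep)$ or $\vep^2\chi\vartheta(y/\vep)$, according to the direction of the splitting. Here $\vartheta$ is periodic, and $\vartheta'$, respectively $-\vartheta''$, is a mollification of the two-valued function of mean zero prescribed by the splitting. All terms that contain derivatives of $\chi$ are $O(\vep)$.

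Next we choose a background function. Take a radial $\psi\in C_c^\infty(\Omega)$ whose radial derivative is $-\exp(-1/((r-r_1)(r_2-r)))$ on an annulus $r_1<r<r_2$ and zero elsewhere. Then $\Delta_m\psi$ is bounded. Modify $\psi$ near one point of the annulus so that it becomes affine there and its gradient stays nonzero. Multiplying by a cutoff in time, we get $u^0\in C_c^\infty(Q)$ with $\Delta_mu^0$ bounded and $u^0=\xi\cdot x+\mathrm{const}$, $\xi\ne0$, on an open cylinder $Q_0$.

Let $y:=((m-1)|\xi|^m)^{-1/2}\xi\cdot x$. Extend $w$ periodically, and take $\chi\in C_c^\infty(Q_0)$ with values in $[0,1]$. For $u=u^0+\vep^2\chi w(y/\vep,t/\vep^2)$ we have
\[
u_t=\chi w_t+O(\vep),\qquad\Delta_mu=\chi w_{yy}+O(\vep)\qquad\text{in }Q_0 .
\]
Insert $u$ into \eqref{weakMR}, let $\vep\to0$, and then let $\chi\uparrow1$. This gives \eqref{lam} for the distribution of $(w_t,-w_{yy})$, with $C$ independent of $w$. The claim follows by passing to the limit.
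\end{proof}

\begin{proof}[Proof of {\rm(i)}]
The functions in \eqref{weakMR} are strong solutions for $B=-\Delta_m$ and $u_0=0$. So sufficiency follows from Theorem~\ref{T:Lq}.

Suppose that \eqref{weakMR} holds with $1<q\le q_*$. Then $p\ne2$ and $s:=(p-1)q\le s_*$. Dilates of laminates are laminates, so the term $1$ may be dropped from \eqref{lam}. Let $k:=k_-(s_*)=k_+(s_*)$ and $\kappa:=k^{p-1}$. The formulas of \S\ref{Ss:crit} give
\begin{equation}\label{sk}
\frac1{1+k}+\frac{(p-1)\kappa}{1+\kappa}=\frac{s_*(s_*-p+1)}{2s_*-p}+\frac{s_*(s_*-1)}{2s_*-p}=s_* .
\end{equation}

We now use the staircase of~\cite[\S3]{CT}. Put $z_n:=(n,\kappa n^{p-1})$. Split the origin into $\pm(1,0)$, and split $(1,0)$ into $(1,-1)\in\Sigma$ and $z_1$. At stage $n$, split
\begin{align*}
z_n&\quad\text{into}\quad(-kn,\kappa n^{p-1})\in\Sigma\quad\text{and}\quad z_n':=(n+1,\kappa n^{p-1}),\\
z_n'&\quad\text{into}\quad(n+1,-(n+1)^{p-1})\in\Sigma\quad\text{and}\quad z_{n+1}.
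\end{align*}
Treat $(-1,0)$ symmetrically. By \eqref{sk}, the mass $a_n$ that reaches $z_n$ satisfies
\[
\frac{a_{n+1}}{a_n}=\frac{(1+k)n}{(1+k)n+1}\cdot\frac{\kappa n^{p-1}+(n+1)^{p-1}}{(1+\kappa)(n+1)^{p-1}}=1-\frac{s_*}n+O(n^{-2}).
\]
Thus $a_n$ is comparable to $n^{-s_*}$, and stage $n$ leaves a mass comparable to $n^{-s_*-1}$ on $\Sigma$. The laminate $\pi_n$ stopped at $\pm z_n$ is carried by $\Sigma\cup\{\pm z_n\}$. Hence
\[
\int|\eta|^q\,\d\pi_n\ge c\sum_{j<n}j^{s-s_*-1},\qquad\int|\ff|^q\,\d\pi_n\le Cn^{s-s_*}.
\]
For $s\le s_*$ the quotient of these integrals is unbounded, a contradiction.
\end{proof}

\begin{rem}
For an arbitrary $k>0$, the same construction violates \eqref{weakMR} when $s$ equals the left-hand side of \eqref{sk}. By Theorem~\ref{T:Lq}, it follows that
\[
s_*(p)=\max_{a>0}\Big(\frac a{1+a}+\frac{p-1}{1+a^{p-1}}\Big).
\]
The expression in parentheses is the function $G_p(a)$ of~\cite{CT}.
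\end{rem}

\begin{proof}[Proof of {\rm(ii)}]
Assume \eqref{D2inf}. Replace $\alpha$ on $[-1,1]$ by $\alpha(1)r$. This changes $\alpha$ by a bounded function, so it does not affect \eqref{weakMR}. The new $\alpha$ satisfies Assumption~\ref{hp:A}. By \eqref{doub}, $h(r)=\alpha(r)^{q-1}/r$ is a weight for large $q$, and then $\varrho_h^*(f)=\iint|f|^q$. Theorem~\ref{T:MO} gives \eqref{weakMR}.

Conversely, assume \eqref{lam} with some $q>1$. Let $\Lambda$ be large and $A:=\alpha(\Lambda)$. In the two constructions below, opposite atoms are treated symmetrically.

First split the origin into $\pm(0,-A)$, and split $(0,-A)$ into $(\Lambda,-A)$ and $(-n\Lambda,-A)$. This gives
\[
A^q\le C\Big(1+\frac{(\alpha(n\Lambda)+A)^q}{n+1}\Big).
\]
If $n$ is fixed and large, then $\alpha(n\Lambda)\ge2\alpha(\Lambda)$ for all large $\Lambda$. This is the second condition in \eqref{D2inf}.

Next let $\vep\in(0,1/2)$ and $\Lambda':=(1-\vep)\Lambda$. Split the origin into $\pm(\Lambda',0)$. Split $(\Lambda',0)$ into $(\Lambda',-A)$ and $(\Lambda',\vep A/(1-\vep))$, and then split $(\Lambda',-A)$ into $(\Lambda,-A)$ and $(0,-A)$. We obtain
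\[
\vep A^q\le C\big(1+\vep^2A^q+(\alpha(\Lambda')+2\vep A)^q\big).
\]
Since $q>1$, for a fixed small $\vep$ this forces $\alpha((1-\vep)\Lambda)\ge\vep\alpha(\Lambda)$ for all large $\Lambda$. Iteration gives the first condition in \eqref{D2inf}.
\end{proof}

\section{Applications}\label{S:appl}

Consider functionals of the form
\[
\int_\Omega F(x,\nabla u),\qquad\int_\Omega F(x,u),\qquad\iint F(x,x',u(x)-u(x')),
\]
with $F$ convex in its last argument, on a linear space of scalar functions that is stable under $u\mapsto P(u)$. They satisfy \eqref{BC}, and so do their sums. Indeed, the gradient, the value and the increments of $P(u-y)$ are those of $u-y$ multiplied by a factor in $[0,1]$, so \eqref{BC} follows pointwise from convexity. This covers the $m(x)$-Laplacian, the operators of Musielak-Orlicz growth and the fractional Laplacian of~\cite[\S10]{AS}. Measurable coefficients and obstacles are allowed as well.

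We first return to the model equation. Let $E(u)=\frac1m\int_\Omega|\nabla u|^m$ on $V\cap W_0^{1,m}(\Omega)$, and $E=\infty$ elsewhere. The compactness in Assumption~\ref{hp:C} is Rellich's theorem. If $m>N$, then $L^1$ embeds compactly into $W^{-1,m'}$, so $\eta\in\overline B(u)$ implies $u\in W^{1,m}_0(\Omega)$ and $\eta=-\Delta_mu$. If $m\le N$, we use the stability of renormalized solutions under weak $L^1$-convergence of the data~\cite[Theorem 3.4]{DMOP}. It shows that $\eta\in\overline B(u)$ implies $T_k(u)\in W_0^{1,m}(\Omega)$ for all $k$, and
\begin{equation}\label{ren}
\int_\Omega|\nabla u|^{m-2}\nabla u\cdot\nabla(\vartheta(u)\chi)=\int_\Omega\eta\,\vartheta(u)\chi
\end{equation}
for all $\vartheta\in C_c^1(\R)$ and $\chi\in C_c^\infty(\Omega)$. In both cases $u$ determines $\eta$. Theorems~\ref{T:Lq}, \ref{T:ex} and~\ref{T:opt} now give the following result.

\begin{thm}[The model equation]
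Let $1<p,m<\infty$, $q_*(p)<q<\infty$ and $f\in L^q(Q)$. Then \eqref{model}, with zero initial and boundary values, has a solution satisfying \eqref{MR} with $C=C(p,q)$. If $q<p'$, the term $\eta=-\Delta_mu$ is understood as in \eqref{ren}. If $q\ge p'$, the solution is strong, and every strong solution satisfies \eqref{MR}. For $1<q\le q_*(p)$, no estimate of the form \eqref{MR} holds, even for smooth compactly supported solutions.
\end{thm}

\begin{rem}[Variable exponents]
Let $\alpha(x,r)=|r|^{p(x)-2}r$, where $p$ is measurable and $1<p_-\le p(x)\le p_+<\infty$. Let $\kappa>0$ and $q(x):=(p(x)+\kappa)/(p(x)-1)$. Suppose that $f$ and some $\eta_0\in B(u_0)$ belong to $L^{q(x)}$. By Theorem~\ref{T:MO} with $h(r)=r^\kappa$, every strong solution satisfies $u_t\in L^{p(x)+\kappa}(Q)$ and $\eta\in L^{q(x)}(Q)$. The regularity obtained in~\cite{AS14,AS} corresponds to $\kappa=0$.
\end{rem}

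Finally, maximal regularity transfers elliptic estimates to the evolution problem, without intrinsic scaling and without any continuity of $\alpha$ in $x$.

\begin{coro}[H\"older continuity of the gradient]
Let Assumption~\ref{hp:A} hold, with $\alpha(\cdot,1)$ bounded above and away from zero, and let $B=-\Delta_m$. There is $q=q(K,m,N)<\infty$ with the following property. If $f\in L^q(Q)$ and $B(u_0)\cap L^q(\Omega)\neq\emptyset$, then the spatial gradient of every strong solution is locally H\"older continuous in $\Omega\times[0,T]$.
\end{coro}

\begin{proof}
By \eqref{doub}, $\alpha$ and $\beta$ grow at most polynomially, uniformly in $x$. Given $r<\infty$, Theorem~\ref{T:MO} with a large power as weight therefore yields $u_t,\eta\in L^r(Q)$, provided $q$ is large. By~\cite{DB} and homogeneity, there is $\gamma=\gamma(m,N)>0$ such that, for large $r$ and $\Omega'\Subset\Omega$,
\[
\|u(t)\|_{C^{1,\gamma}(\Omega')}\le C\|\eta(t)\|_r^{1/(m-1)} .
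\]
Let $Z=B_R\times I\subset\Omega'\times[0,T]$, where $B_R$ is a ball of radius $R$ and $|I|=R^2$. Let $a(t)$ be the average of $\nabla u(t)$ against a standard mollifier supported in $B_R$. H\"older's inequality and an integration by parts give
\begin{gather*}
\frac1{|Z|}\iint_Z|\nabla u-a(t)|\le CR^{\gamma-\frac2{r(m-1)}},\\
\operatorname*{osc}_Ia\le CR^{-N-1}\iint_Z|u_t|\le CR^{1-\frac{N+2}r}.
\end{gather*}
Both exponents are positive for large $r$, and Campanato's criterion applies.
\end{proof}

\end{document}
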